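# Helstrom-limited readout of qubit-coupled Gottesman-Kitaev-Preskill states in constant interaction time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In trapped ions and superconducting cavities, a Gottesman-Kitaev-Preskill qubit is read out through an ancilla qubit. For code states with peak width $\Delta$, the circuit of Hastrup and Andersen fails with probability of order $\Delta^6$. Homodyne detection gives roughly $e^{-\pi/4\Delta^2}$, and the Helstrom bound is $e^{-\pi/2\Delta^2}$. We prove that a single ancilla, measured once, asymptotically attains the Helstrom bound, including its prefactor. The interaction time does not grow with the squeezing, and it can be taken arbitrarily close to twice the minimum needed for any reliable readout. Circuits that couple only to position need a time of order $\Delta^{-2}$ even to match homodyne detection. We also give an explicit circuit of three interactions with error of order $\Delta^{10}$, and show that displacement noise imposes a power-law error floor on every protocol of bounded duration.

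## Introduction

The Gottesman-Kitaev-Preskill (GKP) code protects a qubit by storing it in a grid state of a harmonic oscillator [1]. Such states have been made in the motion of a trapped ion [2] and in a microwave cavity [3]. Neither platform offers efficient homodyne detection, so the logical value is transferred to an ancilla qubit by conditional displacements. With one conditional displacement, the error is of order $\Delta^2$, where $\Delta$ is the width of the peaks [4].

Hastrup and Andersen lowered the error to order $\Delta^6$ by first applying a weak interaction in the conjugate quadrature [5]. Related finite-energy corrections appear in Refs. [6,7]. Singh, Royer and Girvin developed this two-gate sequence into an instance of non-Abelian quantum signal processing, and combined it with the BB1 composite pulse to tolerate displacement errors [8]. Recent experiments use the finite-energy readout on two modes [9], or repeat it and postselect [10].

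Two general methods are also available. Signal processing in a single quadrature [11] can imitate homodyne detection, but cannot improve on it. Conditional displacements and qubit rotations are universal [12], so some circuit approximates the optimal measurement, but universality gives no bound on its duration that is uniform in $\Delta$. We know of no earlier readout with exponentially small error at bounded interaction time.

Here we show that one position interaction, dressed with weak momentum interactions, reaches the Helstrom bound. We first find a dressing that attains the bound exactly for wide envelopes, at every squeezing. At 10 dB its error is at most about $1.5\times10^{-7}$, compared with $2\times10^{-4}$ in Ref. [5] and $7\times10^{-5}$ for homodyne detection. Our main result is that a constant interaction time suffices to reach the bound as $\Delta\to0$. We then give short circuits and lower bounds.

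## Preliminaries

Let $[\hat X,\hat P]=i$. We use the code states of Ref. [5], with position wave functions

$$
\langle x|\tilde\mu\rangle\propto\sum_{s\equiv\mu\ (\mathrm{mod}\ 2)}c_s\,e^{-(x-s\sqrt\pi)^2/2\Delta^2},\qquad c_s=e^{-\pi s^2/2\kappa^2},\qquad \mu\in\{0,1\}.
\tag{1}
$$

The usual choice of envelope is $\kappa=1/\Delta$. All our upper bounds hold uniformly in $\kappa$. Throughout,

$$
k=\frac{\sqrt\pi}{2},\qquad h=\frac{\pi\Delta^2}{2},\qquad q=e^{-\pi/4\Delta^2}=e^{-\pi^2/8h},
$$

and order estimates refer to small $\Delta$.

The figure of merit is $p_{\rm err}=\frac12[p(1|0)+p(0|1)]$. Every measurement obeys the Helstrom bound [13]

$$
p_{\rm err}\ge p_{\rm Helstrom}=H(|\langle\tilde0|\tilde1\rangle|),\qquad H(\tau)=\tfrac12\big(1-\sqrt{1-\tau^2}\big).
$$

Two peaks a distance $d\sqrt\pi$ apart have overlap $q^{d^2}$. Poisson summation gives $\sum_{s\equiv\mu}c_sc_{s+d}=\frac\kappa2e^{-\pi d^2/4\kappa^2}[1+O(e^{-\pi\kappa^2/4})]$. Hence, for large $\kappa$,

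$$
\langle\tilde0|\tilde1\rangle=\tau_0\,[1+O(\kappa^{-2})],\qquad \tau_0=\frac{\sum_{d\ \rm odd}q^{d^2}}{\sum_{d\ \rm even}q^{d^2}},
\tag{2}
$$

$$
p_{\rm Helstrom}=e^{-\pi/2\Delta^2}\,[1+O(\kappa^{-2})+O(q^2)].
\tag{3}
$$

Homodyne detection has error $\operatorname{erfc}(k/\Delta)\approx(2\Delta/\pi)e^{-\pi/4\Delta^2}$, with half the exponent.

The available operations are qubit rotations and Rabi interactions $\exp[i(\lambda_1\hat X+\lambda_2\hat P)\,\mathbf n\cdot\hat{\boldsymbol\sigma}]$, where $\mathbf n$ is a unit vector. The *interaction time* $T$ of a circuit is the sum of $(\lambda_1^2+\lambda_2^2)^{1/2}$ over its interactions. Rotations are not counted, since they only change the axes $\mathbf n$.

The simple readout prepares the qubit in $|0\rangle$, applies $e^{ik\hat X\hat\sigma_x}$ and measures $\hat\sigma_z$. It has $T=k$ and $p_{\rm err}\approx\pi\Delta^2/8$. Applying $e^{ik\Delta^2\hat P\hat\sigma_y}$ beforehand gives $p_{\rm err}\approx5\pi^3\Delta^6/384$ [5].

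We work with the scaled momentum $\hat Y=(h/k)\hat P$, whose eigenvalue is $y$, and with the eigenstates $|\pm\rangle$ of $\hat\sigma_x$. We need two facts from quantum signal processing [14,15].

**(Q1)** Let $\alpha,\beta$ be polynomials of degree at most $N$ in $z=e^{i\omega y}$, with $|\alpha|^2+|\beta|^2=1$ for real $y$. Then $N$ interactions $e^{i\omega\hat Y\hat\sigma_z/2}$, interleaved with $SU(2)$ rotations, map $|0\rangle$ to $z^{-N/2}(\alpha|+\rangle+\beta|-\rangle)$. This is Theorem 3 of Ref. [15]. The time is $N\omega h/2k$.

**(Q2)** Let $A(y)$ be a trigonometric polynomial with frequencies in $\omega\mathbb Z\cap[-\Omega,\Omega]$ and $|A|\le1$, and let $\hat\sigma$ be a Pauli operator. Then at most $2\Omega/\omega$ interactions, of total time at most $h\Omega/k$, implement a rotation $V(y)$ such that, for all real $y$ and $\phi$,

$$
\|V(y)-e^{i\phi\hat\sigma}\|^2\le2\,|A(y)-e^{i\phi}|.
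$$

To obtain (Q2), complete $A$ to a unit vector by the Fejér-Riesz theorem, and use (Q1) to make this vector the first column of $V\in SU(2)$ in the eigenbasis of $\hat\sigma$. The left side then equals $2-2\operatorname{Re}(Ae^{-i\phi})$.

## Protocol

We place the simple readout between two qubit rotations that depend on momentum. In time order, the circuit is

$$
|\tilde\mu\rangle|0\rangle\ \longrightarrow\ V_1(\hat Y)\ \longrightarrow\ e^{ik\hat X\hat\sigma_x}\ \longrightarrow\ V_2(\hat Y)\ \longrightarrow\ \text{measure }\hat\sigma_z .
\tag{4}
$$

Write $V_1(y)|0\rangle=\alpha(y)|+\rangle+\beta(y)|-\rangle$, and take $V_2(y)=e^{-i\chi(y)\hat\sigma_x/2}$ with $\chi$ real.

In the $y$ representation, the state (1) is $\sqrt{G(y)}\,C_\mu(y)$. Here $G$ is the centred normal density of variance $h$, and $C_\mu(y+2h)=(-1)^\mu C_\mu(y)$. The central gate shifts $y$ by $\pm h$ on $|\pm\rangle$, and $G(y\mp h)=G(y)e^{\pm y-h/2}$. For either $\mu$, the wrong outcome therefore has amplitude $e^{-h/4}\sqrt{G(y)/2}\,C_\mu(y-h)D(y)$, where

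$$
D(y)=e^{[y-i\chi(y)]/2}\,\alpha(y-h)-e^{-[y-i\chi(y)]/2}\,\beta(y+h).
\tag{5}
$$

With $W=\frac12(|C_0|^2+|C_1|^2)$, we obtain the exact formula

$$
p_{\rm err}=\tfrac12e^{-h/2}\int|D|^2\,d\nu,\qquad d\nu=G(y)W(y-h)\,dy .
\tag{6}
$$

The function $W$ is nonnegative and has period $2h$, so its Fourier coefficients satisfy $|W_m|\le W_0$. The normalization $\int GW=1$ gives $W_0=1+O(q^4)$. Integrating term by term,

$$
\int e^{\lambda y}d\nu=e^{h\lambda^2/2}\sum_m(-1)^mW_m\,q^{4m^2}e^{i\pi m\lambda}=e^{h\lambda^2/2}[1+O(q^4)],
\tag{7}
$$

uniformly for $|\operatorname{Im}\lambda|\le1$. Thus $\nu$ has Gaussian tails, and each of its moments equals that of $G$ up to $O(q^4)$. The same holds for the input distribution $GW\,dy$.

### Reaching the Helstrom bound

**Result 1.** *For every $\Delta>0$ there is a continuous rotation $V_1(y)$ such that circuit (4), with $V_2=1$, satisfies*

$$
p_{\rm err}\le H(\tau_0)=\lim_{\kappa\to\infty}p_{\rm Helstrom}
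\tag{8}
$$

*for every $\kappa$. Finite sequences of momentum interactions come arbitrarily close to this bound.*

The central gate makes each momentum component interfere with its neighbours at distance $2h$. We choose $V_1$ to divide each component between its two neighbours so that the interfering amplitudes nearly match. Define

$$
\Theta(y)=\sum_{j\in\mathbb Z}G(y+4jh),\qquad B(y)=\frac{G(y)}{\Theta(y)},\qquad w(y)=\sum_{j\ge0}(-1)^jB(y-2jh).
$$

Then $w(y)+w(y-2h)=B(y)$.

We claim that $w\ge0$. Both $j\mapsto B(y+4jh)$ and $j\mapsto B(y-2h+4jh)$ are probability distributions on $\mathbb Z$. The ratio of the second to the first is proportional to $e^{8jh}$, which increases with $j$. The first distribution therefore gives at least as much weight to $\{j\le0\}$ as the second. The difference of these two weights is $w(y)$, which proves the claim. It also follows that $\sum_jw(y+2jh)=\sum_jB(y+4jh)=1$.

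We may now set

$$
\alpha(y)=\sqrt{w(y)/B(y)},\qquad\beta(y)=\sqrt{w(y-2h)/B(y)} .
$$

After the substitution $y\to y+h$, Eq. (6) becomes

$$
p_{\rm err}=\frac12\int W(y)\,w(y)\Big[\sqrt{\Theta(y)}-\sqrt{\Theta(y+2h)}\Big]^2dy
=\int_0^{2h}W(y)\,[\Theta(y)+\Theta(y+2h)]\,H(\tau(y))\,dy,
$$

where $\tau(y)=[\Theta(y)-\Theta(y+2h)]/[\Theta(y)+\Theta(y+2h)]$. The weight multiplying $H$ integrates to $\int GW=1$.

By Poisson summation, $4h\,\Theta(y)=\sum_mq^{m^2}e^{i\pi my/2h}$. In terms of Jacobi theta functions,

$$
\tau(y)=\frac{\vartheta_2(\pi y/2h,\,q^4)}{\vartheta_3(\pi y/2h,\,q^4)},\qquad\tau(0)=\tau_0 .
$$

So $\tau(y)/\tau_0$ is the elliptic function $\mathrm{cd}$ of a real argument [16], which has modulus at most 1. This proves Eq. (8).

Since $\alpha$ and $\beta$ are continuous and nonnegative, we can take $V_1=e^{i\phi(y)\hat\sigma_y}$ with $\phi$ continuous. Extend $\phi$ continuously and periodically from a large interval. The Fejér means of $e^{i\phi}$ are bounded by 1 and converge uniformly, so (Q2) gives the finite sequences.

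### Constant interaction time

Result 1 places no bound on $T$. The main result does.

**Result 2.** *Fix $0<\theta\le1$ and $0<\epsilon\le1$. For all sufficiently small $\Delta$ there is a circuit of the form (4), with $O(\epsilon^{-1}\Delta^{-2})$ interactions, such that*

$$
T\le(1+\theta)\frac{\sqrt\pi}{2}+\epsilon,\qquad
p_{\rm err}\le\Big[1+O\big(\Delta^2\ln\tfrac1\Delta\big)\Big]\exp\Big[-\theta(2-\theta)\frac{\pi}{2\Delta^2}\Big].
\tag{9}
$$

*The constant in the error term depends only on $\theta$ and $\epsilon$.*

For $\theta=1$ and $\kappa=1/\Delta$, comparison with Eq. (3) gives

$$
\frac{p_{\rm err}}{p_{\rm Helstrom}}\to1\quad(\Delta\to0),\qquad T\le\sqrt\pi+\epsilon .
\tag{10}
$$

The homodyne exponent is exceeded as soon as $\theta>1-1/\sqrt2$. This takes only 30% more interaction time than the simple readout.

The construction has two parts. With $|\alpha|^2=(1-u)/2$, the two terms in Eq. (5) have equal modulus precisely when

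$$
e^{y}u(y-h)+e^{-y}u(y+h)=2\sinh y .
\tag{11}
$$

We solve this equation, up to an exactly computable remainder, by a band-limited function whose bandwidth costs time $\theta k$. The phases of the two terms then differ by a function that is analytic in a large disc, up to a remainder of the same size. The rotation $V_2$ removes that function in arbitrarily little time. The full proof is in the Appendix.

### Short circuits

A fixed number of interactions already improves on $\Delta^6$. For complex $a$, define the weak interaction

$$
\Gamma(a)=\exp\big[ik\Delta^2\hat P\,(\operatorname{Re}a\ \hat\sigma_y-\operatorname{Im}a\ \hat\sigma_x)\big].
$$

The circuit of Ref. [5] has $V_1=\Gamma(1)$.

**Result 3.** *Take $V_2=1$.*

*(a) The choice*

$$
V_1=\Gamma(b)\Gamma(a),\qquad a=-1+i,\qquad b=2-i+\tfrac\pi2(1+i)\Delta^2
\tag{12}
$$

*gives $p_{\rm err}=O(\Delta^{10})$. After a further adjustment of $a$ and $b$ by $O(\Delta^2)$,*

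$$
p_{\rm err}=\frac{3\pi^5}{1280}\Delta^{10}+O(\Delta^{12}).
\tag{13}
$$

*(b) For each fixed $N$, there is a $V_1$ with $N$ interactions such that $p_{\rm err}=O(\Delta^{2N+2})$.*

*In both cases $T=\sqrt\pi/2+O(\Delta^2)$.*

For (a), put $v=y/2$ and $g=h/2$, and write $V_1|0\rangle=A_0(v)|0\rangle+A_1(v)|1\rangle$. The function $A_0$ is even and $A_1$ is odd. With $Z(v)=e^v(A_0+A_1)=\sum_jz_jv^j$, Eq. (6) reads

$$
p_{\rm err}=e^g\int|d(v)|^2d\nu,\qquad d(v)=\tfrac12[Z(v-g)-Z(-v-g)].
\tag{14}
$$

For bounded $a,b$ we have $d(v)=d_1v+d_3v^3+d_5v^5+O(|v|^7e^{|v|})$. By Eq. (7), moments may be evaluated with $v$ normal of variance $g/2=\pi\Delta^2/8$. As a check, $V_1=\Gamma(1)$ gives $d\approx2gv-\frac23v^3$, which reproduces $5\pi^3\Delta^6/384$.

Let $t_a=\tan(|a|v)/|a|$, and similarly for $b$. Multiplying the two gates gives

$$
r(v):=-\frac{A_1}{A_0}=\frac{a\,t_a+b\,t_b}{1-a\bar b\,t_at_b}=r_1v+r_3v^3+r_5v^5+\cdots,
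$$

$$
r_1=a+b,\qquad r_3=\tfrac13(a|a|^2+b|b|^2)+a\bar b\,r_1,
$$

$$
r_5=\tfrac2{15}(a|a|^4+b|b|^4)+a\bar b\big[r_3+\tfrac13r_1(|a|^2+|b|^2)\big].
$$

The odd part of $Z$ is $A_0\cosh v\,[\tanh v-r(v)]$, and $\tanh v=v-\frac13v^3+\frac2{15}v^5+\cdots$.

At $(a,b)=(-1+i,\,2-i)$ we have $a\bar b=-3+i$, and

$$
r_1=1,\qquad r_3=-\tfrac13,\qquad r_5=\tfrac2{15}-\tfrac45i,\qquad A_0=1-(\tfrac12+i)v^2+\cdots .
$$

Hence $z_1=z_3=0$, $z_2=-1-i$ and $z_5=\frac45i$. The shift of $b$ in Eq. (12) makes $z_1=-2g(1+i)$. Then $d_1=z_1-2gz_2+O(g^2)=O(g^2)$ and $d_3=O(g)$, so Eq. (14) gives $p_{\rm err}=O(g^5)$.

To obtain Eq. (13), impose $d_3=-5g\,d_5$ and $d_1=\frac{15}4g^2d_5$. At $g=0$ these conditions say $r_1=1$ and $r_3=-\frac13$. On the plane $r_1=1$, write $a=\frac12+s+it$. Then

$$
3r_3=1-2t^2+it(2s+3).
$$

At our point $(s,t)=(-\frac32,1)$, its partial derivatives are $2i$ and $-4$, which are independent over $\mathbb R$. The implicit function theorem gives a smooth solution for small $g$. The quintic part of $d$ is then $d_5$ times the monic Hermite polynomial for variance $g/2$, whose mean square is $120(g/2)^5$. Since $|d_5|^2=\frac{16}{25}+O(g)$, Eq. (13) follows.

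For (b), we perturb around small rotation angles, as is common in pulse design [17]. Put $t=Ry$, with $R$ to be chosen, and let

$$
V_1=U(\zeta_N)\,e^{it\hat\sigma_z/2}\cdots U(\zeta_1)\,e^{it\hat\sigma_z/2}\,U(\zeta_0),\qquad U(\zeta)=e^{\zeta|1\rangle\langle0|-\bar\zeta|0\rangle\langle1|}.
$$

Viewing $\alpha$ and $\beta$ as functions of $t$, we have $D=e^{\gamma t}\alpha(t-\delta)-e^{-\gamma t}\beta(t+\delta)$, with $\gamma=1/2R$ and $\delta=Rh$. Treat $\gamma$ and $\delta$ as independent parameters. At $\gamma=\delta=0$,

$$
D=\sqrt2\sum_{j=0}^N\zeta_j\,e^{i(j-N/2)t}+O(|\zeta|^2).
$$

The map from $\zeta$ to the derivatives of $D$ of orders $0,\dots,N$ at $t=0$ thus has an invertible Vandermonde Jacobian. By the implicit function theorem, there is $\gamma_0>0$ such that all these derivatives vanish for a bounded choice of $\zeta$ whenever $|\gamma|,|\delta|\le\gamma_0$.

Fix $R=1/2\gamma_0$. For $h\le\gamma_0/R$, Taylor's theorem gives $|D|\le C_N|y|^{N+1}e^{|y|/2}$. Equations (6) and (7) then give $p_{\rm err}=O(h^{N+1})$. The added time is $NRk\Delta^2$.

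### Lower bounds and mixed states

We now allow any finite protocol of Rabi interactions, qubit rotations and qubit measurements, including feedforward. The time $T$ is the maximum over its branches.

**Result 4.** *(a) If $T\le\sqrt\pi/2$, then*

$$
p_{\rm err}\ge\tfrac12\big[1-\sin(\sqrt\pi\,T)\big]-O(1/\kappa).
\tag{15}
$$

*(b) Let $\Delta$ and $1/\kappa$ be below a small absolute constant, and let $p_{\rm err}\le1/8$. Suppose that one of the following holds:*

1. *The input has undergone a Gaussian random displacement of variance $\sigma^2$ in each quadrature.*
2. *The input is pure and all interactions couple to $\hat X$ alone. In this case set $\sigma^2=\Delta^2/2$.*

*Then, for every $0<r<\sqrt\pi$,*

$$
\ln\frac1{4p_{\rm err}}\le\frac{r^2}{\sigma^2}+(2+21T)\ln\frac{2\sqrt\pi}{r}.
\tag{16}
$$

By (a), a vanishing error needs $T\ge\sqrt\pi/2-o(1)$ as $\kappa\to\infty$. The time in Eq. (10) is thus optimal to within a factor arbitrarily close to 2.

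In case 2 of (b), suppose $p_{\rm err}\le e^{-c/\Delta^2}$ with $0<c\le\pi/2$, and take $r^2=c/4$. This gives $T=\Omega(\Delta^{-2})$. The momentum interactions therefore save a factor of order $\Delta^{-2}$ in time.

In case 1, taking $r=\sigma<\sqrt\pi$ gives

$$
p_{\rm err}\ge\frac1{4e}\Big(\frac{\sigma}{2\sqrt\pi}\Big)^{2+21T}.
$$

Reference [5] observed that its circuit performs worse on mixed states. This inequality shows that every protocol of bounded duration has such an error floor.

The proof uses standard properties of band-limited functions [18]. Let $m(x)$ be the probability of outcome 1 when the input $|\tilde0\rangle$ is translated in position by $x$. The translation multiplies each interaction by $e^{i\lambda_1x\,\mathbf n\cdot\hat{\boldsymbol\sigma}}$. Hence $m$ is a finite exponential sum with frequencies in $[-2T,2T]$, and $0\le m\le1$ on the real line. The Phragmén-Lindelöf theorem and the Bernstein-Szegő inequality give, for complex and real $x$ respectively,

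$$
|m(x)|\le e^{2T|\operatorname{Im}x|},\qquad\Big|\frac{d}{dx}\arcsin(2m(x)-1)\Big|\le2T .
\tag{17}
$$

Translating $|\tilde0\rangle$ by $\sqrt\pi$ gives $|\tilde1\rangle$ with $c_s$ replaced by $c_{s-1}$, a change of $O(1/\kappa)$ in norm. Therefore $1-2p_{\rm err}=m(\sqrt\pi)-m(0)+O(1/\kappa)$. The second inequality in (17) bounds $m(\sqrt\pi)-m(0)$ by $\sin(\sqrt\pi T)$, which proves (a).

For (b) we modify $m$. In case 1, average it over the momentum noise. In case 2, the probability of outcome 1 is the expectation of a function $M(\hat X)$, with values in $[0,1]$ and frequencies in $[-2T,2T]$. Let $m(x)$ be the average of $M(x+s\sqrt\pi)$ over even $s$, with weights proportional to $c_s^2$. In both cases Eq. (17) still holds.

Put $\bar m(x)=\mathbb E\,m(x+\sigma\xi)$, with $\xi$ standard normal. The cross terms in $|\langle x|\tilde\mu\rangle|^2$ are nonnegative and have total weight $O(q^4)$. So in both cases

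$$
\bar m(0)\le4p_{\rm err},\qquad\bar m(\sqrt\pi)\ge p(1|1)-O(q^4+1/\kappa)\ge\tfrac12 .
$$

For complex $x$ we have $\bar m(x)=\mathbb E[m(\sigma\xi)e^{x\xi/\sigma-x^2/2\sigma^2}]$. The Cauchy-Schwarz inequality and $m^2\le m$ give $|\bar m|^2\le4p_{\rm err}e^{r^2/\sigma^2}$ on the circle $|x|=r$. On $|x|=2\sqrt\pi$, Eq. (17) gives $|\bar m|\le e^{4\sqrt\pi T}$. Hadamard's three-circles theorem at radius $\sqrt\pi$ yields

$$
-\ln2\le\frac{\ln2}{2\ln(2\sqrt\pi/r)}\Big[\ln(4p_{\rm err})+\frac{r^2}{\sigma^2}\Big]+4\sqrt\pi\,T .
$$

Since $8\sqrt\pi/\ln2<21$, this implies Eq. (16).

## Conclusion

One ancilla qubit can read out a pure GKP code state at the Helstrom limit, with twice the error exponent of homodyne detection and an interaction time independent of the squeezing. Adding a single weak interaction to the circuit of Ref. [5] already improves its scaling from $\Delta^6$ to $\Delta^{10}$.

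These constructions assume ideal gates and a known $\Delta$. Result 1 holds at every squeezing, while Results 2 and 3 are asymptotic. The constants in Result 2 are large, and its proof does not bound the time needed at present experimental squeezing. The least time that attains the Helstrom limit lies between $\sqrt\pi/2$ and $\sqrt\pi$, and its exact value remains open.

## Appendix: Proof of Result 2

Set

$$
L=\frac{600}{\epsilon},\qquad\Xi=\frac{\theta\pi}{2h},\qquad n=\Big\lceil\frac6h\Big\rceil,\qquad\eta=e^{h\Xi^2/2-\pi\Xi/2}=q^{\theta(2-\theta)} .
$$

Then $\eta\ge q$ and $2^{-n}\le q^3$. For small $h$ we also have $n\le7/h$. Implied constants may depend on $\theta$ and $L$, but not on $h$ or $\kappa$.

### A periodization lemma

The following windowing argument is of a standard kind; compare the bounded local approximations in Ref. [19].

**Lemma.** *Let $n\ge2$ and $\ell>0$. Let $\varphi$ be entire of exponential type at most $\Omega$, with $|\varphi(y)|\le K\max(1,|y|/\ell)^n$ on $\mathbb R$. There is a trigonometric polynomial $\tilde\varphi$ of period $6\ell$, with frequencies of modulus at most $\Omega+12n/\ell$, such that*

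$$
|\tilde\varphi-\varphi|\le5K2^{-n}\ \text{ on }[-\ell,\ell],\qquad|\tilde\varphi|\le\max_{[-3\ell,3\ell]}|\varphi|+4K2^{-n}\ \text{ on }\mathbb R .
$$

*It is real on $\mathbb R$ if $\varphi$ is.*

*Proof.* Rescale so that $\ell=1$. Let $\Pi$ be the convolution of the indicator of $[-2,2]$ with the probability density $c\,(\sin6y/6y)^{2n}$. Restricting the normalization integral to $|6y|\le1$, and using $\sin^21>\frac12$, gives $c\le3\cdot2^n$.

The function $\Pi$ has type at most $12n$ and takes values in $[0,1]$. For $|y|\le1$ we have $1-\Pi\le2\cdot18^{-n}$. For $|y|\ge3$ we have $|y|-2\ge|y|/3$, so $\Pi\le12\cdot2^{-n}|y|^{-2n}$ and $|\Pi\varphi|\le12K2^{-n}y^{-2}$.

Define $\tilde\varphi(y)=\sum_j(\Pi\varphi)(y+6j)$. Its Fourier coefficients are samples of the Fourier transform of $\Pi\varphi$, which vanishes beyond $\Omega+12n$ by the Paley-Wiener theorem. On $[-3,3]$, the terms with $j\ne0$ sum to at most $24K2^{-n}\sum_{j\ge1}(6j-3)^{-2}<4K2^{-n}$. Both bounds follow. ∎

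### Step 1: A band-limited solution of Eq. (11)

Consider the truncated Mordell-type integral [20]

$$
u(y)=\int_0^\Xi e^{h\xi^2/2}\,\frac{\sin\xi y}{\sinh(\pi\xi/2)}\,d\xi .
$$

It is entire of type at most $\Xi$. On the range of integration, $h\xi^2/2\le\pi\xi/4$, so $e^{h\xi^2/2}-1\le\frac12h\xi^2e^{\pi\xi/4}$. Since $\int_0^\infty\sin(\xi y)/\sinh(\pi\xi/2)\,d\xi=\tanh y$, we have, uniformly on $\mathbb R$,

$$
u=\tanh y+O(h),\qquad u'=O(1).
\tag{A1}
$$

Let $J(\zeta)=e^{h\zeta^2/2+i\zeta y}/\cosh(\pi\zeta/2)$. Write $u$ as a principal-value integral over $[-\Xi,\Xi]$ and substitute $\zeta=\xi\mp i$. This gives

$$
e^{\pm y}u(y\mp h)=\mp\frac{e^{h/2}}2\ \mathrm{PV}\!\int_{-\Xi\mp i}^{\Xi\mp i}J(\zeta)\,d\zeta .
$$

Integrate $J$ counterclockwise around the rectangle with corners $\pm\Xi\pm i$. There are no interior poles. The poles at $\pm i$ lie on the boundary and contribute

$$
\pi i\,(\operatorname{Res}_iJ+\operatorname{Res}_{-i}J)=-4e^{-h/2}\sinh y .
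$$

For real $y$ we have $J(-\bar\zeta)=\overline{J(\zeta)}$, so the two vertical sides together give $-2\operatorname{Im}\int_{-1}^1J(\Xi+it)\,dt$. The remainder in Eq. (11) is therefore

$$
\begin{aligned}
\rho(y)&:=\sinh y-\tfrac12\big[e^yu(y-h)+e^{-y}u(y+h)\big]\\
&=\frac{e^{h/2}}2\operatorname{Im}\int_{-1}^1J(\Xi+it)\,dt=\eta\operatorname{Im}\big[e^{i\Xi y}S(y)\big],
\end{aligned}
\tag{A2}
$$

where

$$
S(y)=\int_{-1}^1\frac{e^{h(1-t^2)/2-ty-i(1-\theta)\pi t/2}}{1+e^{-\pi\Xi-i\pi t}}\,dt .
$$

The function $S$ is entire and bounded on compact sets, uniformly in $h$. For real $y$,

$$
|S(y)|\le[1+O(h)]\,\frac{2\sinh y}{y}.
\tag{A3}
$$

### Step 2: The rotation $V_1$

Apply the lemma to $u$ with $\ell=3L$ and $K=2$, and put $f=(1-\tilde u)/2$. Then $\tilde u=u+O(q^3)$ on $[-3L,3L]$. Moreover $|\tilde u|\le\tanh9L+O(h)$ on all of $\mathbb R$. For small $h$, both $f$ and $1-f$ are thus bounded below by a positive constant.

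By the Fejér-Riesz theorem, $f=|\alpha|^2$ and $1-f=|\beta|^2$, where $\alpha,\beta$ are polynomials in $z=e^{i\pi y/9L}$ with no zeros in $|z|\le1$. Their frequencies lie in $[0,\Xi+4n/L]$.

By (Q1), they are implemented with $O(L/h)$ interactions, in time at most

$$
\frac h{2k}\Big(\Xi+\frac{4n}L\Big)\le\theta k+\frac{14}{kL}.
\tag{A4}
$$

After the central gate, the factor $z^{-N/2}$ in (Q1) gives a common phase and a constant relative phase between $|+\rangle$ and $|-\rangle$. A fixed rotation about the $x$ axis removes the latter.

### Step 3: The phase mismatch

Because $\alpha$ and $\beta$ have no zeros in the closed unit disc,

$$
F(y)=y+\log\alpha(y-h)-\log\beta(y+h)
$$

is analytic on the closed upper half-plane. By the maximum principle, $\operatorname{Re}F=O(1)$ on the upper half of the disc $|y|\le L$.

For real $y$, define

$$
Q_+=e^yf(y-h),\qquad Q_-=e^{-y}[1-f(y+h)],\qquad Q_0=\tfrac12e^{-y}[1+u(y+h)].
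$$

Then $\operatorname{Re}F=\frac12\ln(Q_+/Q_-)$. On $[-2L,2L]$, Eqs. (A1) and (A2) give

$$
Q_+-Q_-=\rho+O(q^3),\qquad Q_-=Q_0+O(q^3),\qquad Q_0=\frac1{2\cosh y}+O(h),
$$

together with $Q_0'=O(1)$, $\rho=O(\eta)$ and $\rho'=O(\eta/h)$. On this interval we can therefore write

$$
\operatorname{Re}F=\rho\cosh y+e_1+e_2,\qquad e_1=\rho\Big(\frac1{2Q_0}-\cosh y\Big),
$$

where

$$
e_1=O(h\eta),\qquad e_1'=O(\eta),\qquad e_2=O(\eta^2),\qquad e_2'=O(1/h).
$$

The last estimate uses Bernstein's inequality $f'=O(1/h)$.

The main term $\rho\cosh y$ is the real part of the entire function

$$
E(y)=-i\eta\,e^{i\Xi y}S(y)\cosh y .
$$

This function is $O(\eta)$ on the upper half-disc, since $|e^{i\Xi y}|\le1$ there.

For the other two terms, take a fixed smooth real cutoff $\psi$ that equals 1 on $[-L,L]$ and is supported in $[-2L,2L]$. Define

$$
I(y)=\frac1{\pi i}\int\frac{\psi(s)\,[e_1(s)+e_2(s)]}{s-y}\,ds,\qquad\operatorname{Im}y>0 .
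$$

It extends continuously to the real axis, where its real part is $\psi\,(e_1+e_2)$.

A function supported in $[-2L,2L]$, with supremum at most $\delta$ and Lipschitz constant at most $\Lambda\ge\delta$, has a Cauchy integral of size $O(\delta\ln(2+\Lambda/\delta))$. On the axis this follows by splitting the principal value at $|s-y|=\delta/\Lambda$. Above the axis it follows from the maximum principle. Applying this bound to $\psi e_1$ and $\psi e_2$ separately gives

$$
I=O\big(h\eta\ln\tfrac1h\big)+O(\eta^2/h)=O\big(h\eta\ln\tfrac1h\big).
\tag{A5}
$$

Now define $\chi$ by

$$
i\chi=F-E-I .
\tag{A6}
$$

It is analytic in the upper half-disc, and continuous and real on $(-L,L)$. By Schwarz reflection it extends analytically to the disc $|y|<L$, where $\operatorname{Im}\chi=O(1)$.

### Step 4: The rotation $V_2$

The function $\varphi_0=e^{-i\chi/2}$ is analytic in $|y|<L$ and has modulus 1 on $(-L,L)$. It is bounded in the disc by a constant $K$ independent of $h$. Let $\varphi$ be its Taylor polynomial of degree $n$. Cauchy's estimates give

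$$
|\varphi-\varphi_0|\le K2^{-n}\ \text{ for }|y|\le L/2,\qquad|\varphi(y)|\le2K\max(1,6|y|/L)^n\ \text{ for all }y .
$$

Apply the lemma with $\ell=L/6$, $\Omega=0$ and constant $2K$, and set $A=\tilde\varphi/(1+9K2^{-n})$. Then $|A|\le1$ on $\mathbb R$, and $A=\varphi_0+O(q^3)$ on $[-3,3]$. The polynomial $A$ has period $L$ and frequencies of modulus at most $72n/L$.

By (Q2), we obtain a rotation $V_2$ with

$$
\|V_2(y)-e^{-i\chi(y)\hat\sigma_x/2}\|=O(q^{3/2})\qquad(|y|\le3).
\tag{A7}
$$

It uses $O(1/h)$ interactions and time at most $504/(kL)$.

Adding the central gate and Eq. (A4) gives

$$
T\le(1+\theta)k+\frac{518}{kL}\le(1+\theta)k+\epsilon .
$$

The total number of interactions is at most an absolute constant times $L/h$.

### Step 5: The error probability

For real $|y|\le3$, Eqs. (5) and (A6) give $|D|^2=Q_-\,|e^{E+I}-1|^2$. Here $Q_-\le\frac12+O(h)$, and Eq. (A3) gives $|E|\le2\eta[1+O(y^2)+O(h)]$. With Eq. (A5),

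$$
|D(y)|^2\le2\eta^2\Big[1+O(y^2)+O\big(h\ln\tfrac1h\big)\Big].
$$

By Eqs. (6) and (7), the region $|y|\le3$ contributes at most $\eta^2[1+O(h\ln\frac1h)]$ to the error when $V_2$ is exact. Using the actual $V_2$ changes the norm of this error amplitude by $O(q^{3/2})$, by Eq. (A7).

The region $|y|>3$ contributes at most the input probability of $|y|>3-h$. By the Gaussian tail bound that follows from Eq. (7), this is $O(e^{-9/2h})=O(q^3)$.

Since $q\le\eta$, both corrections are negligible compared with $h\eta^2$. We conclude that

$$
p_{\rm err}\le\eta^2\Big[1+O\big(h\ln\tfrac1h\big)\Big],
$$

which is Eq. (9). ∎
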